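\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\lg{\langle}\def\rg{\rangle}
\def\Z{\mathbb{Z}}
\def\demo{\noindent{\bf Proof}\hskip10pt}
\def\qed{\hfill$\Box$\medskip}
\def\rr#1{\item[{\rm(#1)}]}

\begin{document}
\title{Finite $p$-Groups All of Whose Non-abelian Subgroups Are Permutable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is called metaquasihamiltonian if each of its non-abelian subgroups permutes with every subgroup. Fang and An classified the finite $p$-groups with the stronger property that each non-abelian subgroup is normal. In this paper we determine all finite metaquasihamiltonian $p$-groups, for every prime $p$. They form fourteen families. As a consequence, such a group is metabelian and has a normal subgroup of order at most $p^3$ with quasihamiltonian quotient.
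\end{abstract}

\section{Introduction}

A subgroup $H$ of a group $G$ is {\it permutable} if $HK=KH$ for all $K\le G$. Dedekind's description of the groups in which every subgroup is normal has two classical extensions.

One of them replaces normality by permutability. A group in which every subgroup is permutable is called {\it quasihamiltonian}. The finite $p$-groups of this kind were determined by Iwasawa \cite{Iw}.

The other restricts only the non-abelian subgroups. A non-abelian group in which all of these are normal is called {\it metahamiltonian}. An and Zhang \cite{AZ} showed that a finite metahamiltonian $p$-group has class at most $3$, and Fang and An \cite{FA} classified these groups. Later Brescia, Ferrara and Trombetti \cite{BFT} gave a self-contained account of metahamiltonian groups and corrected mistakes in the literature.

Both classes lie in that of the {\it metaquasihamiltonian} groups, in which every non-abelian subgroup is permutable. De Falco, de Giovanni, Musella and Schmidt \cite{DGMS} proved that a locally graded group of this kind is soluble of derived length at most $4$ and has a finite normal subgroup with quasihamiltonian quotient. The second statement is empty for finite groups, and we know of no earlier determination of the finite metaquasihamiltonian $p$-groups.

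We determine them here for all primes, and so extend the main theorem of \cite{FA} from normal to permutable subgroups. Among the new groups, those which are neither metahamiltonian nor quasihamiltonian, both the class and $d(G')$ are unbounded. Like Iwasawa's theorem, our result gives necessary and sufficient conditions on the structure or on defining data. Unlike \cite{FA}, we do not decide when two groups in the list are isomorphic, and some families overlap. The classification in \cite{FA} is not used in the proofs.

The main tool is a representation of the powerful groups in question as adjoint groups of nilpotent rings. It combines two ideas of Baer: the crossed isomorphism between an Iwasawa group and an abelian group (\cite{Ba2}, \cite[\S2.5]{Sch}), and the change of a group law by a central bilinear map \cite{Ba1}.

Section 2 contains preliminaries. Section 3 treats the groups which are not powerful, and Section 4 the powerful ones. The outline of the classification is the following.

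\begin{center}
\begin{tabular}{lll}
\hline
$|G'|=p$ & & (A)\\
$G$ is not powerful & $c(G)=3$ & (B1), (B2)\\
 & $c(G)=2$, $p=2$ & (C1)--(C3)\\
$G$ is powerful & Iwasawa groups & (D)\\
 & metacyclic-by-$C_p$, $p$ odd & (E)\\
 & twisted Iwasawa groups & (F1)--(F6)\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

All groups are finite $p$-groups. We write $c(G)$ for the class, $d(G)$ for the minimal number of generators, and $G_3=[G',G]$. Also $G^n=\lg g^n\mid g\in G\rg$, $\mho_i(G)=G^{p^i}$ and $\Omega_i(G)=\lg g\mid g^{p^i}=1\rg$. Put
$$q=p\ \text{ for odd }p,\qquad q=4\ \text{ for }p=2.$$
The group $G$ is {\it powerful} if $G'\le G^q$. Let $E_2=D_8$, and for odd $p$ let $E_p$ be the non-abelian group of order $p^3$ and exponent $p$. We often use that a group is generated by the complement of any proper subgroup, and is not the union of two proper subgroups.

The first statement is read off from R\'edei's list of minimal non-abelian groups.

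\begin{thm}\label{redei}{\rm(See \cite{R})}
A minimal non-abelian $p$-group which is not powerful is $Q_8$ or has a quotient $E_p$.
\end{thm}

We call $G$ an {\it Iwasawa group} if $G=A\lg t\rg$, where $A$ is abelian and $a^t=a^r$ for all $a\in A$ and a fixed $r\equiv1\pmod q$. Such groups are powerful, and their subgroups are again Iwasawa groups.

\begin{thm}\label{iw}{\rm(See \cite{Iw}, \cite[\S2.3]{Sch})}
A $p$-group is quasihamiltonian if and only if it is an Iwasawa group or the direct product of $Q_8$ and an elementary abelian $2$-group.
\end{thm}

\begin{thm}\label{pow}{\rm(See \cite[Chapter 2]{DDMS}, and \cite{Fe} for (4))}
Let $G=\lg a_1,\dots,a_d\rg$ be powerful.
\begin{enumerate}
\rr1 $G=\lg a_1\rg\cdots\lg a_d\rg$ and $[\mho_1(G),G]\le\mho_2(G)$.
\rr2 $\mho_i(G)=\lg a_1^{p^i},\dots,a_d^{p^i}\rg$ consists of $p^i$-th powers, and $g\mapsto g^{p^i}$ induces a homomorphism $G\to\mho_i(G)/\mho_{i+1}(G)$.
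\rr3 If $d=2$, then $G=\lg a,b\rg$ with $a^b=a^r$ and $r\equiv1\pmod q$.
\rr4 If $p$ is odd, then $\Omega_1(G)$ has exponent at most $p$ and order $p^{d(G)}$.
\end{enumerate}
\end{thm}

By (1) and Theorem \ref{iw}, a group whose two-generator subgroups are all powerful is an Iwasawa group.

Subgroups and quotients of metaquasihamiltonian groups are metaquasihamiltonian. If $H$ is permutable and $g^p\in H$, then $g$ normalizes $H$, since $|H\lg g\rg:H|\le p$.

\begin{lem}\label{three}
$G$ is metaquasihamiltonian if and only if $T=\lg x,y,w\rg$ equals $\lg x,y\rg\lg w\rg$ for all $x,y,w\in G$ with $[x,y]\ne1$. This equality holds if $T$ is powerful or $|T'|=p$.
\end{lem}
\demo A non-abelian group is generated by its non-abelian two-generator subgroups, and joins of permutable subgroups are permutable. This gives the first claim. If $T$ is powerful, use Theorem \ref{pow}(1). If $|T'|=p$, then $\lg x,y\rg\unlhd T$. \qed

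Call a group $K$ {\it exceptional} if $d(K)=2$ and $K/Z(K)\cong E_p$. Then $c(K)=3$ and $Z(K)<\Phi(K)$, and the proper subgroups of $K$ have class at most $2$. If $p$ is odd and $K=\lg x,y\rg$, then $\mho_1(K)\le Z(K)$ and $[x,y]^p=[x^p,y]=1$.

\begin{lem}\label{sec}
Let $K$ be metaquasihamiltonian.
\begin{enumerate}
\rr1 If $K/M\cong E_p$, then $M\le Z(K)$.
\rr2 If $d(K)=2$, then $K$ is powerful, minimal non-abelian or exceptional.
\end{enumerate}
\end{lem}
\demo (1) $E_p$ is generated by two subgroups of order $p$ which do not permute. Their preimages are abelian, contain $M$ and generate $K$.

(2) If $K$ is not powerful, then $K/\Phi(K')K_3$ is minimal non-abelian and not powerful. If this quotient is $Q_8$, then $|K:K'|=4$. By Taussky's theorem $K$ is then dihedral, semidihedral or generalized quaternion, so $K\cong Q_8$. Otherwise Theorem \ref{redei} and (1) show that $K/Z(K)$ is $C_p^2$ or $E_p$. \qed

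\begin{lem}\label{sym}
Let $G$ be metaquasihamiltonian. For $p=2$ assume that $G$ has no exceptional subgroup.
\begin{enumerate}
\rr1 $[x^p,y]\ne1$ if and only if $[x,y^p]\ne1$, and then $\lg x,y\rg$ is powerful. In particular $\Omega_1(G)$ centralizes $\mho_1(G)$.
\rr2 If $G$ is not powerful, then $\mho_1(G)\le Z(G)$.
\end{enumerate}
\end{lem}
\demo (1) If $\lg x,y\rg$ is not powerful, both commutators are trivial by Lemma \ref{sec}. If it is powerful, Theorem \ref{pow}(3) shows that both generate $\lg[x,y]^p\rg$.

(2) Let $x$ be non-central modulo $G^q$. The elements $y$ with $[x,y]\notin G^q$ generate $G$, and for them $\lg x,y\rg$ is not powerful. So $x^p\in Z(G)$, and $x$ centralizes $\mho_1(G)$ by (1). Such elements $x$ generate $G$. \qed

\section{Finite metaquasihamiltonian $p$-groups which are not powerful}

\begin{thm}\label{111}
A finite $p$-group $G$ which is not powerful is metaquasihamiltonian if and only if it is of one of the following types.
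\begin{enumerate}
\rr A $|G'|=p$.
\rr B $G/Z(G)\cong E_p$, and
\begin{enumerate}
\rr{B1} $p$ is odd and $Z(G)=\lg x^p,y^p,[x,y,x]\rg$ whenever $[x,y,x]\ne1$; or
\rr{B2} $p=2$ and $G$ is metacyclic.
\end{enumerate}
\rr C $p=2$ and $G=K\times A$, where $A$ is elementary abelian, $\Phi(K)\le Z(K)$, and
\begin{enumerate}
\rr{C1} $d(K)=3$ and $K$ has no quotient $D_8$; or
\rr{C2} $|K|=2^6$, $\Phi(K)\cong C_2^2$, and $K/\lg z\rg$ is the central product $Q_8*D_8$ for each $1\ne z\in\Phi(K)$; or
\rr{C3} $K=\lg x,y,r,u\rg$, with defining relations saying that $x^2,u^2$ are central and
$$x^4=r^2=u^{2^{n+1}}=[x,r]=[y,r]=1,\qquad x^2=y^2=[x,y],$$
$$[x,u]=z^i,\qquad[y,u]=z^j,\qquad[r,u]=x^2z^k,$$
where $n\ge2$, $z=u^{2^n}$ and $i,j,k\in\{0,1\}$.
\end{enumerate}
\end{enumerate}
\end{thm}
\demo Let $G$ be metaquasihamiltonian. If $p=2$ and $G$ has an exceptional subgroup, apply Lemma \ref{exc2}. Otherwise $\mho_1(G)\le Z(G)$ by Lemma \ref{sym}, and Lemma \ref{odd} or Lemma \ref{even} applies. The converse is Lemma \ref{conv1}. \qed

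\begin{lem}\label{exc2}
If a metaquasihamiltonian $2$-group $G$ has an exceptional subgroup $K$, then $G=K$ is of Type {\rm(B2)}.
\end{lem}
\demo Put $Z=Z(K)$. Write $K=\lg a,b\rg$, where $aZ$ has order $4$, and let $c=[a,b]\in a^2Z$. The maximal subgroup $\lg a\rg Z$ is abelian, so $|K'|=|K:Z|/2=4$. Since $c^2=[a^2,b]\ne1$, we have $K'=\lg c\rg$.

As $\lg a^2,b\rg$ permutes with $\lg a\rg$, we have $K=\lg a\rg\lg b\rg\lg c^2\rg$, whence $c\in\lg a^2,b^2\rg$. Likewise $c\in\lg a^2,(ab)^2\rg$. If $c\notin\lg a^2,b^4\rg$, then modulo this subgroup $c\equiv b^2$ and $(ab)^2\equiv b^2c^{\pm1}\equiv1$, a contradiction. Hence $c=(a^ib^{2j})^2$ with $i$ odd. So $\lg a^ib^{2j}\rg\unlhd K$, and $K$ is metacyclic.

Suppose that $K$ has index $2$ in some $J\le G$. By Lemma \ref{sec}(2), $d(J)\ne2$. So $d(J)=3$ and $\Phi(J)=\Phi(K)$. Then $J/Z$ is $D_8\times C_2$ or $D_8*C_4$, and $J=K\lg g\rg$ with $gZ$ central. Both groups are generated by their subgroups isomorphic to $D_8$, so $Z\le Z(J)$ by Lemma \ref{sec}(1). Thus $[g^2,b]=[g,b^2]=1$, which gives $g^2\in Z$. Replacing $g$ by $a^2g$ if necessary, we have $[g,b]\ne1$. But $\lg b,g\rg$ and $\lg ab\rg$ have images of orders $4$ and $2$ which generate $J/Z$, so they do not permute. Hence $G=K$. \qed

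\begin{lem}\label{odd}
Let $p$ be odd, and let $G$ be metaquasihamiltonian and not powerful. Then $G$ is of Type {\rm(A)} or {\rm(B1)}. In Type {\rm(B1)}, $G$ is exceptional.
\end{lem}
\demo Put $Z=Z(G)\ge\mho_1(G)$. We use induction on $|G|$.

Case 1: $c(G)=2$. In $\bar G=G/\mho_1(G)$ permutable subgroups are normal. If $[x,y]\ne1$, then $x,y$ are independent modulo $\Phi(G)$, so
$$[\bar x,\bar G]\le\lg\bar x,\bar y\rg\cap\bar G'=\lg[\bar x,\bar y]\rg.$$
Hence, if $\bar x$ is not central, the group $[x,G]=\{[x,y]\mid y\in G\}$ embeds in $\bar G$ and has order $p$. Given two such elements $x,x'$, choose $\bar y$ commuting with neither $\bar x$ nor $\bar x'$. Then $[x,G]=[y,G]=[x',G]$. Such elements generate $G$, so $|G'|=p$.

Case 2: $c(G)\ge3$. Now put $\bar G=G/Z$, a non-abelian group of exponent $p$. By induction $|\bar G'|=p$ or $d(\bar G)=2$. In the latter case $G=KZ$ with $d(K)=2$, and $\bar G\cong E_p$ by Lemma \ref{sec}. So $|\bar G'|=p$ in either case.

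Choose $x\notin C_G(G')$. Then $x\notin Z_2(G)$, so there is $y$ with $c=[x,y]\notin Z$, and $[c,x]\ne1$. Let $R/Z$ be the centralizer of $\lg\bar x,\bar y\rg$; it has index $p^2$ and contains $\bar c$. If $w\in R$ and $[x,w]\ne1$, then $\lg\bar x,\bar w\rg\unlhd\bar G$, so $\bar c\in\lg\bar x,\bar w\rg\cap\bar R=\lg\bar w\rg$. Such elements $w$ generate $R$. Hence $R=\lg c\rg Z$ and $\bar G\cong E_p$.

Finally take any $x,y$ with $[x,y,x]\ne1$, put $c=[x,y]$, and let $z\in Z$. The product $\lg x,cz\rg\lg y\rg$ is a subgroup, so it contains $z$. An element $x^i(cz)^j[c,x]^ky^l$ is central only if $p$ divides $i,j,l$. So $z\in\lg x^p,y^p,[c,x],z^p\rg$, and therefore $z\in\lg x^p,y^p,[c,x]\rg$. \qed

Let $T$ be a $2$-group with $\Phi(T)\le Z(T)$. Each homomorphism $\lambda:\Phi(T)\to\mathbb F_2$ gives a quadratic form $Q(x)=\lambda(x^2)$ on $T/\Phi(T)$, with polarization $\lambda([x,y])$. We call these the {\it forms of $T$}. They make up a group of order $2^{d(\Phi(T))}$. A form is {\it linear} if its polarization is zero. Let $R(Q)$ be the subgroup of those $x\in T$ which are singular and orthogonal to $T$. The {\it rank} of $Q$ is $\dim T/R(Q)$.

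\begin{lem}\label{forms}
Let $G$ be a metaquasihamiltonian $2$-group with $\Phi(G)\le Z(G)$ and $|G'|\ge4$, and let $Q$ be a non-linear form of $G$. Then either $Q$ is anisotropic of rank $2$, or $R(Q)=Z(G)$ and $Q$ is of rank $3$ or elliptic of rank $4$. In all cases $Q$ vanishes on $Z(G)$.
\end{lem}
\demo Let $x,y$ be a hyperbolic pair, and let $w$ be singular and orthogonal to both. Then $\lg x,y,w\rg\Phi(G)/\ker\lambda$ is $D_8$ or $D_8\times\lg\bar w\rg$. By Lemma \ref{sec}(1), $w$ commutes with $x$ and $y$.

Let $h$ be the Witt index of $Q$ on $G/R(Q)$. If $h=0$, then $Q$ is anisotropic of rank $2$ and $Z(G)\le R(Q)$. If $h\ge1$, hyperbolic pairs generate $G$, so $R(Q)\le Z(G)$. Since $|G'|\ge4$, we have $|G:Z(G)|\ge8$. This settles the case $h=1$.

Suppose that $h\ge2$, and let $x\notin R(Q)$ be singular. Then $x^\perp$ is generated by singular elements $w$. Each of them lies in $\lg x\rg R(Q)$ or is orthogonal to some hyperbolic pair $x,y$. So $x^\perp$ centralizes $x$, and $|[x,G]|=2$. For two such elements $x,x'$ there is $y$ orthogonal to neither. If $x\perp x'$, we can make $y$ singular by multiplying it by $x$, and then $[x,G]=[y,G]=[x',G]$. If $x\not\perp x'$, the equality $[x,G]=[x',G]$ is clear. Thus $|G'|=2$, a contradiction. \qed

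\begin{lem}\label{even}
Let $G$ be a metaquasihamiltonian $2$-group which is not powerful, with $\Phi=\Phi(G)\le Z(G)$. Then $G$ is of Type {\rm(A)} or {\rm(C)}.
\end{lem}
\demo Assume that $|G'|\ge4$. As $G'$ is elementary abelian, $G$ has at least four forms. Since $G'\not\le\Phi^2$, at least half of them are non-linear, and these generate the rest. So all forms vanish on $Z(G)$, that is, $Z(G)^2=\Phi^2$. Hence $Z(G)=\Phi\times A$ with $A$ elementary abelian, and $G=K\times A$ with $Z(K)=\Phi(K)=\Phi$. If some form has rank $3$, then $d(K)=3$, and Lemma \ref{sec}(1) gives Type (C1). Assume that no form has rank $3$.

Let $\varepsilon(Q)$ be the mean value of $(-1)^Q$. It is $1$ for $Q=0$ and $0$ for the other linear forms. It is $-\frac12$ in the anisotropic case and $-\frac14$ in the elliptic case of Lemma \ref{forms}. The sum of $\varepsilon$ over a group of forms is the order of that group times the proportion of common zeros, so it is positive.

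Suppose that $Q$ is anisotropic of rank $2$, and take a form $Q'\ne0,Q$. If one of $Q',Q+Q'$ is linear, the other is anisotropic of rank $2$. So the sum over $\lg Q,Q'\rg$ is at most $0$ in all cases, a contradiction. Hence every non-linear form is elliptic, $d(K)=4$, and there are at most three non-linear forms. So there are exactly four forms, $d(\Phi)=2$ and $K'=\Omega_1(\Phi)$. If three forms are elliptic, then $K'=\Phi$, and we have Type (C2).

Otherwise the forms are $0,\ell,Q,Q+\ell$ with $\ell$ linear. Then $|\Phi:K'\Phi^2|=2$, so $\Phi\cong C_2\times C_{2^n}$ with $n\ge2$. Let $z$ be the involution in $\Phi^2$. The mean of $(-1)^Q$ on $\ker\ell$ is $\varepsilon(Q)+\varepsilon(Q+\ell)=-\frac12$. So the hyperplane $\ker\ell$ of $K/\Phi$ is spanned by an anisotropic plane, with basis $x,y$, and a singular vector $r$ orthogonal to it. Modulo $\Phi^2$ we thus have
$$x^2\equiv y^2\equiv[x,y]\not\equiv1,\qquad r^2\equiv[x,r]\equiv[y,r]\equiv1.$$
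Multiplying $x,y,r$ by elements of $\Phi$, we get $x^2=y^2=[x,y]$ and $r^2=1$. If $r$ did not centralize $\lg x,y\rg$, then $T=\lg x,y,r\rg$ would have $|T'|=4$ and $T/\lg x^2\rg\cong D_8\times C_2$, contrary to Lemma \ref{sec}(1). Choose $u\notin\ker\ell$ orthogonal to $x$ and $y$. Then $\Phi=\lg x^2\rg\times\lg u^2\rg$, $[x,u],[y,u]\in\lg z\rg$ and $[r,u]\in x^2\lg z\rg$. This is Type (C3). \qed

For the converse we note the following. Let $T=\lg x,y,w\rg$ be a $2$-group with $\Phi(T)\le Z(T)$.
\begin{quote}
$(*)$ If $T\ne\lg x,y\rg\lg w\rg$, then some non-linear form of $T$ vanishes on $\lg x,y\rg$ and on $w$.
\end{quote}
Indeed, in that case $\lg x^2,y^2,[x,y],w^2\rg<\Phi(T)$. Take $\lambda\ne0$ trivial on this subgroup. Its form is non-zero and vanishes on generators, so it is not linear.

\begin{lem}\label{conv1}
The groups of Types {\rm(A)}, {\rm(B)} and {\rm(C)} are metaquasihamiltonian.
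\end{lem}
\demo Type (A) is clear. Let $H$ be a proper non-abelian subgroup and $Z=Z(G)$.

(B1) Here $G$ is exceptional, so $J=HZ$ is a maximal subgroup and $J'=H'$. Thus elements of $J$ normalize $H$. If $g\notin J$ and $x\in H\setminus\Phi(G)$, then $1\ne[x,g,x]\in H'$. So $Z=(H\cap Z)\lg g^p\rg$, and $H\lg g\rg=J\lg g\rg=G$.

(B2) Let $G=\lg a,b\rg$ with $\lg a\rg\unlhd G$. Then $aZ$ has order $4$, $G'=\lg a^2\rg$ has order $4$, and $\lg a,b^2\rg$ is abelian. So $H\lg a\rg=G$. Also $H\cap\lg a\rg$ is not central, so $a^2\in H$ and $|G:H|=2$.

(C1) Let $T=\lg x,y,w\rg$ with $|T'|\ge4$. Then $T$ projects isomorphically onto $K$. A form as in $(*)$ is a product of two independent linear forms, and gives a quotient $D_8\times C_2$ of $T$. So there is no such form, and Lemma \ref{three} applies.

(C2) An elliptic form of rank $4$ on $K/\Phi(K)$ vanishes on no plane. Hence $\Phi(H)=\Phi(K)$ and $H\unlhd G$.

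(C3) The group $G/\lg x^2\rg$ is an Iwasawa group, so it suffices to show that $x^2\in H$. This is clear if $H$ lies in the maximal subgroup $J=\lg x,y,r,u^2\rg A$, as $J'=\lg x^2\rg$. Otherwise $H$ contains some $g\notin J$ and some $h\in J\setminus Z$, and $z\in\lg u^4\rg=\lg g^4\rg\le H$. If $h\in rZ$, then $[h,g]\in x^2\lg z\rg$. If not, then $h^2\in x^2\lg u^4\rg$. \qed

\section{Finite metaquasihamiltonian $p$-groups which are powerful}

Let $L$ be an additive abelian group of exponent $p^e$. Let $\sigma:L\to\Z/p^e\Z$ be a homomorphism whose values are multiples of $q$. Let $N\le\Omega_1(qL)$ with $\sigma(N)=0$, and let $\mu:L\times L\to N$ be biadditive. Define
$$x\cdot y=\sigma(y)x+\mu(x,y),\qquad x\circ y=x+y+x\cdot y.$$
Both $(x\cdot y)\cdot w$ and $x\cdot(y\cdot w)$ equal $\sigma(y)\sigma(w)x$. So $L$ is a nilpotent ring, and $(L,\circ)$ is a group, which we denote by $G(L,\sigma,\mu)$. Put
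$$B(x,y)=\sigma(y)x-\sigma(x)y,\qquad\beta(x,y)=\mu(x,y)-\mu(y,x),$$
$$\{x,y\}=x\cdot y-y\cdot x=B(x,y)+\beta(x,y).$$
Thus $x$ and $y$ commute if and only if $\{x,y\}=0$. For subsets $X,Y$, the symbols $\{X,Y\}$, $\beta(X,Y)$ and $\mu(X,Y)$ denote the additive subgroups generated by the values.

The data are called {\it reduced} if $L=U\oplus W$ and, for some $m$ with $p^m\ge q$, the following hold: $p^mW=0$; the smallest cyclic summand of $U$ has order $p^{m+1}$; $N=\Omega_1(U)$; and $\mu(W,W)=\beta(W,W)$.

\begin{thm}\label{222}
A powerful $p$-group $G$ is metaquasihamiltonian if and only if it is of Type {\rm(A)} or of one of the following types.
\begin{enumerate}
\rr D $G$ is an Iwasawa group.
\rr E $p$ is odd and $G=P\rtimes\lg w\rg$, where $P$ is metacyclic and not cyclic, $o(w)=p$, and $[P,w]\le\Omega_1(P)\le\mho_1(P)$.
\rr F $G=G(L,\sigma,\mu)$ with reduced data satisfying one of the conditions below. In {\rm(F1)} and {\rm(F2)} we write $U=\Z u$ and $W=\bigoplus\Z w_i$ with $o(w_i)=p^{e_i}$, and $J_{ij}$ is the subgroup generated by $\sigma(w_i)w_j$ and $p^{m+1-e_i}\sigma(u)w_j$.
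\begin{enumerate}
\rr{F1} $d(U)=1$, and $J_{ij}=0$ for all $i\ne j$.
\rr{F2} $d(U)=1$, $pJ_{12}=pJ_{21}=0$, and $J_{ij}=0$, $\beta(w_i,w_j)=0$ for all other pairs $i\ne j$.
\rr{F3} $d(U)=2$, and $|\{\Omega_k(L),L\}|=p$ for some $k$ with $p^kW=0$. If $p^k=2$, then also $\beta(W,W)=0$.
\rr{F4} $d(U)=2$, $\beta(W,W)=0$, $W=\Z w\oplus A$, and
$$p\{\Omega_k(L),L\}=0=\{A+\Omega_j(U),L\},$$
where $p^k=\exp W$ and $p^j=\exp A$.
\rr{F5} $d(U)=3$ and $p\{U,U\}=\{W,L\}=0$.
\rr{F6} $p=2$ and $U=\Z x\oplus\Z u_1\oplus\Z u_2$ with $o(x)>o(u_i)=2^{m+1}$. Each $\sigma(u_i)$ has order $4$, $\sigma(x)$ is a multiple of $2^m$, and
$$\beta(x,u_i)\in\Z x+\Z u_i,\quad\beta(u_1,u_2)\in\Z x,\quad 2^{m-1}W=\beta(W,W)=\{W,L\}=0.$$
\end{enumerate}
\end{enumerate}
\end{thm}
\demo Let $G$ be metaquasihamiltonian. If $G$ has an exceptional subgroup, then $p$ is odd by Lemma \ref{exc2}, and Lemma \ref{typeE} applies. Otherwise $G$ is of Type (D) or satisfies the following hypothesis.
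\begin{quote}
(H) $G$ is powerful and metaquasihamiltonian, has no exceptional subgroup, and is not an Iwasawa group.
\end{quote}
Under (H), Lemma \ref{reduce} provides reduced data, and Lemmas \ref{rank1}--\ref{rank3} give Type (A) or (F). The converse is Lemma \ref{conv2}. \qed

\begin{lem}\label{typeE}
Let $p$ be odd. A powerful metaquasihamiltonian $p$-group $G$ with an exceptional subgroup $K$ is of Type {\rm(E)}.
\end{lem}
\demo Write $K=\lg x,y\rg$, $c=[x,y]$ and $Z=Z(K)$, with $[c,x]\ne1$. By Lemma \ref{odd}, every subgroup properly containing $K$ is powerful.

Let $g\notin K$ and $g^p\in K$. Then $J=K\lg g\rg$ is powerful and $|J:K|=p$. As $K$ is not powerful, $d(J)=3$. So $\lg c\rg\times Z=\Phi(K)=\Phi(J)=\lg x^p,y^p,g^p\rg$. It follows that $Z=\lg x^p,y^p\rg$, and that
\begin{equation}\label{e1}
g^p\in\Phi(K)\setminus Z\quad\text{whenever $g\notin K$ and $g^p\in K$}.
\end{equation}
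In particular $\Omega_1(G)\le K$ and $K\cap\Phi(G)=\Phi(K)$.

By Theorem \ref{pow}(2) we may choose $g$ with $g^p=c$. By (\ref{e1}), $x$ commutes with no $(gy^i)^p$. So Lemma \ref{sym} gives $[x,gy^i]\in\lg x^p,(gy^i)^p\rg$ for all $i$. Suppose that $Z\ne\lg x^p\rg$, and put $R=\lg x^p,y^{p^2}\rg\ge\mho_2(J)$. Then $\Phi(J/R)=\lg\bar c\rg\times\lg\bar y^p\rg\cong C_p^2$ is central in $J/R$. Taking $i=0$ gives $[\bar x,\bar g]=\bar c^k$ for some $k$. Hence $\bar c^{k+i}\in\lg\bar c\bar y^{ip}\rg$ for all $i$, which fails for $i\not\equiv0,-k\pmod p$. So $Z=\lg x^p\rg$.

Now $|K_3|=p$, so $C_K(c)$ is an abelian maximal subgroup of $K$ with at most three generators. It contains $\Omega_1(G)$ by Lemma \ref{sym}. Since $d(G)\ge3$, Theorem \ref{pow}(4) gives $d(G)=3$ and $|\Omega_1(G)|=p^3$. As $d(\Phi(K))=2$, there is $w\in C_K(c)\setminus\Phi(K)$ of order $p$. Then $K=\lg x,w\rg$, and $G=\lg x,w,u\rg$ for some $u$.

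By (\ref{e1}), $[x,u^p]\ne1$. So $P=\lg x,u\rg$ is powerful, hence metacyclic. Since $\Phi(G)=\lg x^p,u^p\rg=\mho_1(P)$, we have $G=P\rtimes\lg w\rg$. Finally
$$[P,w]\le P\cap\Omega_1(G)=\Omega_1(P)=\Omega_1(\Phi(K))\le\mho_1(P).$$
\qed

\begin{lem}\label{central}
Under {\rm(H)}, $N_0=\Omega_1(G')$ is central and $G/N_0$ is an Iwasawa group.
\end{lem}
\demo Every two-generator subgroup of $G$ is powerful or minimal non-abelian, and so has cyclic derived group. By Lemma \ref{sym}, $N_0$ is elementary abelian and centralizes $\mho_1(G)$. All two-generator subgroups of $G/N_0$ are powerful, so $G/N_0$ is an Iwasawa group. Write $G=M\lg t\rg$, where $M/N_0$ is abelian and $t$ acts on it as a power $r\equiv1\pmod q$. Two-generator subgroups of $M$ have derived groups of order at most $p$, so $\mho_1(M)\le Z(M)$. Hence $M'\le Z(M)$; if $p$ is odd and $M$ is not powerful, this uses Lemma \ref{odd}.

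Suppose that $n\in N_0$ is not central. We claim that $C_G(n)$ is the set $\Lambda$ of elements of order less than $\exp G$. Write $n=h^p$. If $[g,n]\ne1$, then $\lg g,h\rg$ is powerful, and so is its subgroup $\lg g,n\rg=\lg g\rg\lg n\rg$. Hence $o(g)\ge pq$, and $[g,n]$ generates $\Omega_1(\lg g\rg)$. Take $x\notin C_G(n)$ of minimal order $p^j$, and suppose that $y\in C_G(n)$ has order $p^j$. On $\lg x,y\rg$ the map $g\mapsto g^{p^{j-1}}$ is a homomorphism with image of exponent $p$. So $yx$ has order $p^j$. From $[yx,n]=[x,n]$ we get $y^{p^{j-1}}\in\lg x\rg$. Then some $y^ix$ has order less than $p^j$, a contradiction. Thus $C_G(n)$ consists of the elements of order less than $p^j$. It contains $\mho_1(G)$, so $\exp G=p^j$, and the claim holds.

Therefore $\Lambda$ is a proper subgroup, and an element of $N_0$ commuting with an element outside $\Lambda$ is central. Multiplying $t$ by an element of $M$, we may assume that $t\notin\Lambda$. If $M\not\le\Lambda$, then $M'\le Z(G)$. If $M\le\Lambda$, then $N_0\le Z(M)$, so $t$ centralizes $M/Z(M)$ and hence $M'$. Again $M'\le Z(G)$.

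Now $n\in[a,t]M'$ for some $a\in M$. Then $[a,t]\in N_0$, so $|\lg a,t\rg'|\le p$ and $[a,t]$ commutes with $t$. Hence $n$ commutes with $t$, a contradiction. \qed

\begin{lem}\label{dict}
Let $G=G(L,\sigma,\mu)$.
\begin{enumerate}
\rr1 The $k$-th power of $x$ is $f(k)x+\binom k2\mu(x,x)$, where $f(k)=\sum_{i<k}(1+\sigma(x))^i$ has the same $p$-adic valuation as $k$.
\rr2 The subgroups of $G$ containing $N$ are the additive subgroups $S\ge N$. For these, $\mho_i(S)=p^iS$ if $p^i\ge q$, and $S$ is powerful if and only if $\beta(S,S)\le qS$.
\rr3 For such $S$, $|S'|\le p$ if and only if $|\{S,S\}|\le p$.
\end{enumerate}
\end{lem}
\demo (1) The formula follows by induction, and the valuation from $q\mid\sigma(x)$.

(2) An additive subgroup containing $N$ is a subring, hence a subgroup of $G$. Let $S=\Z x+\Z y+N$. By (1), the ideal $pS+N$ of $S$ equals $\mho_1(S)N$, and the quotient ring has zero multiplication. So $S=\lg x,y\rg N$, which proves the converse. The formula for $\mho_i(S)$ follows from (1). As $B(S,S)\le qS$, the ring $S/qS$ is commutative if and only if $\beta(S,S)\le qS$.

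(3) The elements of $\{S,S\}$ lie in $pL\cap\ker\sigma$. If $|\{S,S\}|\le p$, they annihilate $L$, so $\{S,S\}$ is an ideal with commutative quotient. Conversely, let $|S'|\le p$ and $c=[x,y]$ with $x,y\in S$. Then $c\in\Omega_1(pL)$ is central in $S$, so $s\cdot c=c\cdot s=0$ for $s\in S$. Now $x\circ y=y\circ x\circ c$ gives $\{x,y\}=c$. \qed

\begin{lem}\label{linear}
Let $G\ne1$ be powerful, $V=G/\Phi(G)$, and $N\le\Omega_1(Z(G))\cap G^q$. Suppose that $G/N$ is an Iwasawa group. Then there is an alternating bilinear map $\beta:V\times V\to N$ with the following property. For every bilinear $\mu:V\times V\to N$ with $\mu(x,y)\mu(y,x)^{-1}=\beta(x,y)$, we can write $G=G(L,\sigma,\mu)$ with the given $N$ and with $L/pL=V$.
\end{lem}
\demo Choose a minimal generating set $t,a_1,\dots,a_d$ such that $[a_i,a_j]$ and $a_i^{-r}a_i^t$ lie in $N$, where $r\equiv1\pmod q$. Define $\beta$ on this basis by $\beta(a_i,a_j)=[a_i,a_j]$ and $\beta(a_i,t)=a_i^{-r}a_i^t$.

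The rule $x*y=xy\,\mu(x,y)^{-1}$ defines a group $G_0$ on the set $G$. It has the same $q$-th powers as $G$, and $G_0/N=G/N$. So $\Phi(G_0)=\Phi(G)$, and $t$ and the $a_i$ generate $G_0$. In $G_0$ the $a_i$ generate an abelian group $A$ on which $t$ acts as the $r$-th power.

Write $A$ additively. Let $p^k=|G_0:A|$, $a_0=t^{p^k}$ and $f(i)=1+r+\dots+r^{i-1}$. Let $L$ be the abelian $p$-group of order $p^k|A|$ obtained by adjoining to $A$ an element $\tau$ with $f(p^k)\tau=a_0$. Since $(r^{p^k}-1)A=0$ and $(r-1)a_0=0$, we have $(r-1)f(p^k)L=0$. So $\sigma(a+j\tau)=(r-1)j$ is well defined. In $G(L,\sigma,0)$ the subgroup $A$ keeps its group law, $a\circ\tau=\tau\circ(ra)$, and the $i$-th power of $\tau$ is $f(i)\tau$. Hence we may identify $G_0$ with $G(L,\sigma,0)$.

Then $\Phi(G)=pL$ and $N\le\Omega_1(qL)$. As $N$ is central, $\sigma(N)=0$, so $y*n=y+n$ for $n\in N$. Therefore $xy=(x*y)*\mu(x,y)=x+y+\sigma(y)x+\mu(x,y)$. \qed

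A {\it character} of $L$ is a homomorphism $\chi:L\to\mathbb Q/\Z$. For $\chi$ of order $p^{k+1}$ put
$$\ell_\chi=p^k\chi,\qquad\omega_\chi=\chi\beta,\qquad X_\chi=\ker\chi,\qquad Y_\chi=\ker(q\chi).$$
We regard $\ell_\chi$ and $\omega_\chi$ as a linear and an alternating form on $L/pL$ over $\mathbb F_p$. Note that $\ker\ell_\chi=X_\chi+pL$, and that $\omega_\chi(x,y)=\chi(\{x,y\})$ for $x,y\in X_\chi$.

Call $\chi$ {\it bad} if $\omega_\chi$ is non-zero on $X_\chi$, or equivalently if $\omega_\chi\wedge\ell_\chi\ne0$. A bad character is non-trivial on $N\le qL$, so its order is at least $pq$.

\begin{lem}\label{bad}
Let $G=G(L,\sigma,\mu)$. If $\chi$ is bad, then $Y_\chi$ is a subgroup which is not powerful. Every subgroup which is not powerful lies in such a $Y_\chi$.
\end{lem}
\demo The first claim follows from Lemma \ref{dict}(2), as $qY_\chi\le X_\chi$. If $T$ is not powerful, neither is $S=TN$. Choose $\chi$ trivial on $qS$ but not on $\beta(S,S)$. Then $S\le Y_\chi\le\ker\ell_\chi$, so $\chi$ is bad. \qed

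\begin{lem}\label{reduce}
Under {\rm(H)}, $G=G(L,\sigma,\mu)$ for reduced data which admit a bad character of order $p^{m+1}$.
\end{lem}
\demo By Lemmas \ref{central} and \ref{linear}, write $G=G(L,\sigma,\mu)$ with $N=N_0$. By Lemma \ref{bad} there are bad characters. Let $p^{m+1}$ be their least order. Then $p^{m+1}/q$ is the least index of a subgroup which is not powerful. So $m$ and $N_1=\Omega_1(p^mL)=\Omega_1(\mho_m(G))$ depend only on $G$.

Step 1: Every bad character $\chi$ is non-trivial on $N_1$.

Let $\chi_0$ have minimal order among the characters which agree with $\chi$ on $\Omega_1(L)$. If $\chi(N_1)=0$, we can extend $\chi|_{\Omega_1(L)}$ by zero on $p^mL$, so $o(\chi_0)\le p^m$. Then $o(\chi)=p^jo(\chi_0)$ with $j\ge1$. The character $\chi_1=\chi_0+p^j\chi$ also agrees with $\chi$ on $\Omega_1(L)$. Hence $o(\chi_1)=o(\chi_0)$ and $\ell_{\chi_1}=\ell_{\chi_0}+\ell_\chi$. All three characters have the same form $\omega$, so $\chi_0$ or $\chi_1$ is bad. This contradicts the choice of $m$.

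Step 2: $N_1\le Z(G)$.

Let $\chi$ be bad of order $p^{m+1}$, and $X=X_\chi$. Lemma \ref{sym}(2), applied to $Y_\chi$, gives $p\{X,X\}=0$. Choose $c\in\{X,X\}$ with $\chi(c)\ne0$. Since $c\in\Omega_1(pL)\cap\ker\sigma$, it is central. By Step 1, $N_1$ is generated by its elements $z=p^mu$ with $\chi(z)\ne0$. For such $z$ we have $L=X\oplus\Z u$, so $z\in\Z c+pX$. Hence $\{z,X\}=0$ and $\{z,u\}=0$, and $z$ is central.

Step 3: The choice of reduced data.

If $G/N_1$ had a subgroup which is not powerful, there would be $S\ge N+N_1$ with $\beta(S,S)\not\le qS+N_1$. As in Lemma \ref{bad}, this gives a bad character trivial on $N_1$. So $G/N_1$ is an Iwasawa group, and we apply Lemma \ref{linear} again with $N=N_1$.

The elements with $g^{p^m}=1$ map onto a subspace $V_0$ of $V$. Take a basis $(v_i)$ of $V$ containing a basis of $V_0$. Let $\mu(v_i,v_j)$ be $\beta(v_i,v_j)$ for $i<j$, and trivial otherwise. Decompose the new $L$ into cyclic summands. Let $W$ be the sum of those of order at most $p^m$, and $U$ the sum of the others. Then $N=\Omega_1(U)$, and $\mu(W,W)=\beta(W,W)$ because $W$ maps onto $V_0$. The least order of a bad character is still $p^{m+1}$, so Step 2 gives a cyclic summand of that order. \qed

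From now on the data are reduced, and under (H) they are those of Lemma \ref{reduce}. We need two further remarks.

First, for $g\in{\rm Hom}(W,U)$ put $W_g=\{w+g(w)\mid w\in W\}$. Then $L=U\oplus W_g$ and $g(W)\le pU$. If $A$ is a direct summand of $W$ of exponent $p^j$, the corresponding subgroups $A_g$ generate $A+\Omega_j(U)$. If $\chi(N)\ne0$, then $\chi$ is injective on some $\Z u\le U$ of order $p^{m+1}$. So $\chi$ vanishes on some $W_g$, and
\begin{equation}\label{e2}
X_\chi=(X_\chi\cap U)\oplus W_g,\qquad d(X_\chi\cap U)=d(U)-1.
\end{equation}
Whether $\chi$ is bad depends only on $\chi|_U$. So in (\ref{e2}) we may vary $g$ freely without affecting this property.

Secondly, let $p=2$, let $\chi$ be bad, and put $v=2^{m-1}u$ with $u$ as above. Then
\begin{equation}\label{e3}
Y_\chi=X_\chi+\Z v,\qquad\{y,v\}=\sigma(v)y,\qquad2\sigma(v)=0,\qquad2^{m+1}\mid\sigma(v).
\end{equation}
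On $Y_\chi$ we have $\chi(x\circ y)=\chi(x)+\chi(y)+\chi\mu(x,y)$. If $2\{X_\chi,X_\chi\}=0$, then $\Phi(Y_\chi)\le Z(Y_\chi)$, and the restriction of $\chi$ to $\Phi(Y_\chi)$ gives the form
$$Q_\chi(y)=2\chi(y)+\chi\mu(y,y)$$
of $Y_\chi$, with polarization $\omega_\chi$. Its rank is odd and at least $3$, because $v\in2L$ and $Q_\chi(v)\ne0$.

\begin{lem}\label{line}
Assume {\rm(H)}, and let $\chi$ be bad. Then $|\{X_\chi,X_\chi\}|=p$. If $\omega_\chi(W,W)\ne0$, then also $|\{Y_\chi,Y_\chi\}|=p$.
\end{lem}
\demo Write $X=X_\chi$ and $Y=Y_\chi$. By Lemmas \ref{sym}, \ref{odd} and \ref{dict}, we may assume that $p=2$, $\Phi(Y)\le Z(Y)$ and $|Y'|\ge4$. By Lemma \ref{forms}, $Q_\chi$ has rank $3$ and $R(Q_\chi)=Z(Y)$. So the radical of $\omega_\chi$ on $Y$ is $R=Z(Y)+\Z v$, of index $4$.

If $4\psi=0$, then $\chi+\psi$ is bad, $Y_{\chi+\psi}=Y$ and $Q_{\chi+\psi}=Q_\chi+2\psi$. Both forms vanish on $Z(Y)$, hence so does $2\psi$. This holds for all such $\psi$, so $2Z(Y)\le4L$. Therefore $R\le\Omega_1(L)+2L\le W+2L$.

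Since $v\notin Z(Y)$, (\ref{e3}) gives $e>m+1$, so $d(U)\ge2$. Thus $Y\cap(W+2L)$ is a proper subgroup of $Y$ containing $R$, and $\omega_\chi$ vanishes on it. So $\omega_\chi(W,W)=0$, which proves the second claim. As the data are reduced, $\chi\mu$ vanishes on $W+2L$. Hence $Q_\chi$ vanishes on $X\cap R$, and $X\cap R\le Z(Y)$. This subgroup contains $2X$ and has index $4$ in $X$, so $|\{X,X\}|=2$. \qed

We shall use that, for a non-zero homomorphism $\lambda:W\to\mathbb F_p$, there is a decomposition $W=\Z w\oplus A$ with $A\le\ker\lambda$. To get it, take a basis element $w\notin\ker\lambda$ of least order and subtract multiples of it from the others.

\begin{lem}\label{rank1}
Under {\rm(H)}, if $d(U)=1$, then $G$ is of Type {\rm(F1)} or {\rm(F2)}.
\end{lem}
\demo Every $W_g$ is the kernel of a bad character. On $W_g$ the map $B$ takes values in $W_g$, while $\beta\ne0$ takes values in $N$. By Lemma \ref{line}, $B=\theta_g\beta$ on $W_g$ for a homomorphism $\theta_g:N\to W_g$.

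Put $w_i'=w_i+g(w_i)$. As $g$ varies, $\sigma(w_i')$ runs through $\sigma(w_i)+p^{m+1-e_i}\sigma(u)\Z$. So for $i\ne j$ and $\epsilon\in\{0,1\}$,
\begin{equation}\label{e4}
p^\epsilon B(w_i',w_j')=0\text{ for all }g\iff p^\epsilon J_{ij}=p^\epsilon J_{ji}=0.
\end{equation}
If all $\theta_g$ are zero, we get (F1). Otherwise take $\theta_g\ne0$ and a character $\psi$ of $W_g$ which is non-trivial on $\theta_g(N)$. On $\ker\psi$ the values of $B$ lie in $\ker\psi\cap\theta_g(N)=0$. So $\beta$ vanishes on $\ker\psi$, and therefore has rank $2$ on $W/pW$. By the preceding remark, applied twice, we may take $w_3,w_4,\dots$ in its radical. Now (\ref{e4}) gives (F2). \qed

\begin{lem}\label{rank2}
Under {\rm(H)}, if $d(U)=2$, then $G$ is of Type {\rm(F3)} or {\rm(F4)}.
\end{lem}
\demo Call $x\in U\setminus pU$ {\it bad} if $\beta(\Z x+W,\Z x+W)\not\le\Z x$. By (\ref{e2}), the kernels of the bad characters are the groups $\Z x\oplus W_g$ with $x$ bad. There is a bad $x$ with $U=\Z x\oplus\Z u$, $o(x)=p^e$ and $o(u)=p^{m+1}$. Note that $\Z u\cap\Z(x+u)=0$. Let $p^k=\exp W$.

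From $p\{x,W_g\}=0$ we get $p\sigma(x)W=0$ and $p\sigma(W_g)=0$ for all $g$. So $p\sigma(\Omega_k(L))=0$. Applied to $p^{m+1-k}u$, this gives $p\sigma(u)W=0$. Hence
\begin{equation}\label{e5}
p\{\Omega_k(L),L\}=0,\qquad\{W_g,W_g\}=\beta(W,W).
\end{equation}

Case 1: $\beta(W,W)\ne0$.

By Lemma \ref{line}, $C=\beta(W,W)$ has order $p$. One of $u,x+u$, say $x'$, satisfies $C\not\le\Z x'$ and so is bad. Lemma \ref{line} for $x$ and $x'$ gives $\{W_g,L\}=C$ for all $g$, so $\{\Omega_k(L),L\}=C$. For $p=2$, the two corresponding groups $Y_\chi$ contain $\Omega_2(L)$, generate $L$, and satisfy $\{Y_\chi,Y_\chi\}=C$. So we may then replace $k$ by $\max(k,2)$. This is Type (F3).

In the remaining cases $\beta(W,W)=0$. For a bad element $x_i$, Lemma \ref{line} gives
$$\{x_i,w+g(w)\}=\lambda_i(w)c_i(g).$$
Here $c_i(g)\notin\Z x_i+W_g$ has order $p$, and $\lambda_i:W\to\mathbb F_p$ is non-zero and independent of $g$, being given by $\beta(x_i,w)$ modulo $\Z x_i$. Put $x_1=x$.

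Case 2: No bad element generates $U$ together with $x$.

If $e>m+1$, then $\beta(u,W)\le\Z u\cap\Z(u+p^{e-m-1}x)=0$, and $x+u$ is bad. So $e=m+1$. Write $W=\Z w\oplus A$ with $A\le\ker\lambda_1$ and $\exp A=p^j$. Then $\{x,A_g\}=0$ for all $g$. Hence $\{x,p^{m+1-j}u\}=0$, which gives $\sigma(u)A=0$. For $a\in A_g$, the element $\{u,a\}=\{x+u,a\}$ lies in
$$(\Z u+W_g)\cap(\Z(x+u)+W_g)=W_g.$$
So it equals its $W_g$-component $-\sigma(u)a=0$. Thus every $A_g$ is central, and (\ref{e5}) gives Type (F4).

Case 3: $U=\Z x_1+\Z x_2$ with $x_2$ bad.

If $\ker\lambda_1=\ker\lambda_2$, choose $A$ as in Case 2. Every $A_g$ is central, and we have Type (F4).

Let $\lambda_1,\lambda_2$ be independent. For some $i$, $\ker\lambda_i$ contains an element $w$ of order $p^k$. As $\Z w$ is a direct summand of $W$, we get $\{x_i,w\}=0$ and $\{x_i,\Omega_k(U)\}=0$. So $\sigma(x_i)W=0$, and $c_i(g)$ does not depend on $g$. It suffices to show that $c_1=c_1(g)$ and $c_2=c_2(g)$ generate the same subgroup for each $g$. For then $\{\Omega_k(L),L\}=\Z c_i$, which is Type (F3).

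Suppose that $c_1,c_2$ are independent. For any $y\in x_1+x_2+pU$ we have $\{y,W_g\}=\Z c_1+\Z c_2$. So $y$ is not bad, and $c_1,c_2\in\Z y\oplus W_g$. The $U$-component of $c_1$ in $U\oplus W_g$ therefore has order $p$, lies in every such $\Z y$, and does not lie in $\Z x$.

This is impossible if $e>m+1$. Indeed, in that case either $y$ has order $p^e$ and $\Omega_1(\Z y)\le\Z x$, or $y$ can be taken to be both $\gamma u$ and $\gamma u+p^{e-m-1}x$ for a unit $\gamma$. So $e=m+1$. Now $\{x_i,p^{m+1-k}x_{3-i}\}=0$ gives $\sigma(x_{3-i})W=0$. Hence $c_1,c_2\in U$, and both lie in $\Z y$, a contradiction. \qed

\begin{lem}\label{rank3}
Under {\rm(H)}, if $d(U)\ge3$, then $G$ is of Type {\rm(A)}, {\rm(F5)} or {\rm(F6)}.
\end{lem}
\demo Assume that $|\{L,L\}|>p$. For characters with $p^{m+1}\psi=0$ put $F(\psi)=\psi\beta\wedge p^m\psi$. Then $F(\psi)\ne0$ if and only if $\psi$ is bad. The forms $p^m\psi$ fill a space of dimension $d(U)$. Take $\psi_1,\psi_2,\psi_3$ with the $p^m\psi_i$ independent and $\psi_1$ bad. Since $F$ is quadratic,
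$$F(\psi_1+\psi_2+\psi_3)-\sum_{i<j}F(\psi_i+\psi_j)+\sum_iF(\psi_i)=0.$$
So there are bad characters $\chi_1,\chi_2$ of order $p^{m+1}$ whose forms $\ell_i=\ell_{\chi_i}$ are independent.

Let $\chi_3$ be any character of order $p^{m+1}$ with $\ell_1,\ell_2,\ell_3$ independent. Choose $v_j\in L$ with $\chi_i(v_j)=\delta_{ij}/p^{m+1}$. Put $X_i=\ker\chi_i$, $R=X_1\cap X_2\cap X_3$ and $R_1=R+\Z v_3$. Then $X_1=R_1+\Z v_2$ and $X_2=R_1+\Z v_1$. For $i=1,2$ write $\{X_i,X_i\}=\Z c_i$, so that $\chi_i(c_i)\ne0$. With $d=\{v_1,v_2\}$ we have $\{L,L\}=\Z c_1+\Z c_2+\Z d$.

Step 1: $R$ is central.

For $a,b\in\{0,1\}$ the kernel of $\chi_3+a\chi_1+b\chi_2$ is
$$X_{ab}=R+\Z(v_1-av_3)+\Z(v_2-bv_3).$$
Put $D_{ab}=\{X_{ab},X_{ab}\}$, and suppose that $r\in R$ is not central. We find $b$ such that $D_{0b}$ and $D_{1b}$ both properly contain $\Z c_1$. By Lemma \ref{line} the two characters are then not bad, so both vanish on $c_1$. This contradicts $\chi_1(c_1)\ne0$.

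First let $\Z c_1=\Z c_2$. Then $d\notin\Z c_1$, and each $D_{ab}$ meets $d+\Z c_1$. The centralizer of $r$ is a proper subgroup containing $pL$, so it contains at most one $X_{ab}$. For the other three, $c_1\in D_{ab}$. Hence $b$ exists.

Now let $\Z c_1\ne\Z c_2$. Then $\{R_1,R_1\}=0$, $\{v_2,R_1\}=\Z c_1$ and $\{v_1,R_1\}=\Z c_2$. By symmetry assume that $\{v_2,r\}\ne0$. Then $c_1\in D_{ab}$ for all $a,b$. If $\{v_1,R\}\ne0$, then also $c_2\in D_{ab}$. Otherwise $\{v_1,v_3\}$ generates $\Z c_2$, and $D_{ab}$ contains $d-b\{v_1,v_3\}$. This element lies outside $\Z c_1$ for some $b$, as required.

Step 2: $d(U)=3$, and every $W_g$ is central.

If $d(U)\ge4$, two choices of $\chi_3$ whose forms are independent modulo $\ell_1,\ell_2$ give two groups $R$ which generate $R_1$. Then $R_1$ is central and $X_1$ is abelian, a contradiction. So $d(U)=3$. Given $g$, we may keep each $\chi_i|_U$ and make $\chi_i$ vanish on $W_g$. Hence $W_g$ is central.

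If $p\{L,L\}=0$, we have Type (F5). Assume from now on that $p\{L,L\}\ne0$, that $\chi_i(W)=0$ and that $v_j\in U$.

Step 3: $G$ is of Type (F6).

We have $p\{R_1,L\}=0$. If $\ell_\chi(v_3)\ne0$, then $L=X_\chi+R_1$, so $p\{X_\chi,X_\chi\}\ne0$. Thus
\begin{equation}\label{e6}
\text{no character $\chi$ with $\ell_\chi(v_3)\ne0$ is bad}.
\end{equation}
Hence $2F(\chi_1)=F(\chi_3+\chi_1)+F(\chi_3-\chi_1)-2F(\chi_3)=0$, and $p=2$.

Suppose that $\ell_\psi(v_3)\ne0$ for some $\psi$ of order $2^{m+1+j}$ with $j\ge1$. Applying (\ref{e6}) to $\psi$ and $\psi+\chi_1$ gives $\omega_{\chi_1}\wedge\ell_\psi=0$. Applying it to $\chi_1+2^j\psi$ gives $\omega_{\chi_1}\wedge(\ell_1+\ell_\psi)=0$. This is impossible, as $\chi_1$ is bad. Hence $v_3\in\Omega_{m+1}(L)+2L$. So we can write
$$X_1\cap U=\Z x\oplus\Z y,\qquad U=\Z x\oplus\Z y\oplus\Z u,$$
where $u=v_1$ up to an element of $X_1$, $y\equiv v_3\pmod{2U}$ and $o(y)=o(u)=2^{m+1}$.

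Let $\eta$ be the character with $\eta(y)=\chi_1(u)$ which vanishes on $x$, $u$ and $W$. Then $\chi_1-2\eta$ is bad, and its kernel contains $x$ and $y+2u$. So $2\{x,y+2u\}=0=2\{x,y\}$, and $4\{x,u\}=0$. As $2\{L,L\}$ is generated by $2\{x,u\}$, we get $4\{L,L\}=0$ and hence $2\{y,L\}=0$. It follows that $2\sigma(y)=0$ and that $\sigma(x),\sigma(u)$ are multiples of $2^m$. Now $2\{x,u\}=2\sigma(u)x$ has order $2$. So $\sigma(u)$ has order $4$, and $o(x)>2^{m+1}$.

Put $u_1=u$ and $u_2=u+y$. By (\ref{e6}), the groups $\Z x+\Z u_i+W$ and $\Z(x+y)+\Z u_i+W$ are kernels of characters which are not bad. Hence $\beta(x,u_i)$ and $\beta(x+y,u_i)$ lie in $\Omega_1(\Z x+\Z u_i)$. Their difference is $\beta(u_1,u_2)$ for both $i$, so $\beta(u_1,u_2)\in\Z x$.

Finally, $2u$ is not central while every $W_g$ is, so $2^{m-1}W=0$. From $\{x,W\}=0$ we get $2\sigma(W)=0$, and so $\beta(W,W)=\{W,W\}=0$. \qed

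\begin{lem}\label{conv2}
The groups of Types {\rm(D)}, {\rm(E)} and {\rm(F)} are metaquasihamiltonian.
\end{lem}
\demo Type (D) is covered by Theorem \ref{iw}.

Type (E). Put $N=\Omega_1(P)\cong C_p^2$. The group $G$ is powerful, and $G/N=P/N\times C_p$ is an Iwasawa group. So we need only consider a non-abelian $H$ with $N\not\le H$. Then $H\cap P=\lg h\rg$ is cyclic of index $p$ in $H$, so $H=\lg h,v\rg$ with $v^p=1$. By Theorem \ref{pow}(4), $\Omega_1(G)=N\lg w\rg$. This group centralizes $\mho_1(P)$, since it acts trivially on $P/N$ and $(gn)^p=g^p$ for $g\in P$ and $n\in N$. Hence $h\notin\Phi(P)$.

Let $g\in G\setminus H$, $T=\lg H,g\rg$ and $S=T\cap P>\lg h\rg$. Then $S$ is not cyclic, so $N\le S$. If $N\le\mho_1(S)$, then $T$ is powerful because $T/N$ is. Otherwise $S=\lg h\rg N$, as $d(S)=2$ and $N\le\Phi(P)$, and so $|T:H|=p$. In both cases $T=H\lg g\rg$.

Type (F). Let $\chi$ be bad, $X=X_\chi$ and $Y=Y_\chi$. We first check that $|\{X,X\}|=p$, using (\ref{e2}). In (F1) and (F2) this follows from (\ref{e4}). In (F3), $X$ is cyclic modulo $X\cap\Omega_k(L)$. In (F4) and (F5), $X$ is generated by two elements modulo central ones, and $p\{X,X\}=0$.

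In (F6), $4L$ is central, hence so is every $W_g$. The map $2\{\,,\}$ is an alternating form on $U/2U$ whose radical is spanned by $y=u_1+u_2$. So the claim holds if $\ell_\chi(y)=0$. If $\ell_\chi(y)\ne0$, then $o(\chi)=2^{m+1}$ and $\ell_\chi(u_i)=0$ for one $i$. Thus $\chi$ vanishes on $\Omega_1(\Z x+\Z u_i)$, which contains $\beta(x,u_i)$ and $\beta(x+y,u_i)$. Then $\chi$ is not bad, so this case does not occur.

If $p$ is odd, then $Y=X+N$, so $|Y'|=p$. The result follows from Lemmas \ref{three} and \ref{bad}.

Let $p=2$. By (\ref{e3}), $\Phi(Y)\le Z(Y)$. We claim that
\begin{equation}\label{e7}
|Y'|=2,\quad\text{or}\quad Q_\chi\text{ has rank $3$ and }R(Q_\chi)\le Z(Y).
\end{equation}
In (F1), (F2) and (F5) the element $v$ is central. In (F3) with $k\ge2$ we have $v\in\Omega_k(L)$. So $|Y'|=2$ in these cases. In the others $\mu(W,W)=\beta(W,W)=0$, and the radical $R$ of $\omega_\chi$ on $X$ has index $4$ and lies in $W+2L$. So $Q_\chi$ vanishes on $R$, and $R(Q_\chi)=R+\Z(2v)$ has index $8$ in $Y$. The group $R$ centralizes $X$, since $\chi$ is injective on $\{X,X\}$, and it centralizes $v$ by (\ref{e3}). This proves (\ref{e7}).

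Suppose that $T=\lg x,y,w\rg\ne\lg x,y\rg\lg w\rg$ with $[x,y]\ne1$. Then $T$ is not powerful and $|T'|>2$. By Lemma \ref{bad}, $\Phi(T)\le Z(T)$. Let $\lambda:\Phi(T)\to\mathbb F_2$ give a form as in $(*)$, and put $S=TN$. Then $\lambda$ is trivial on $T^4=4S$, and the operations $\circ$ and $+$ agree on $(2S+N)/4S$. So $\lambda$ extends to a character $\chi$ of $L$ with $S\le Y_\chi$. The polarization $\omega_\chi$ is non-zero on $T$, so $\chi$ is bad, and $Q_\chi$ vanishes on $\lg x,y\rg$. A non-degenerate form of rank $3$ vanishes on no plane. By (\ref{e7}), $x$ and $y$ commute, a contradiction. \qed

Theorems \ref{111} and \ref{222} together give our result.

\medskip

\noindent{\bf Main Theorem.} {\it Let $p$ be any prime and $G$ a finite $p$-group. Every non-abelian subgroup of $G$ is permutable if and only if $G$ is of one of the Types {\rm(A)}, {\rm(B1)}, {\rm(B2)}, {\rm(C1)--(C3)} of Theorem {\rm\ref{111}} or {\rm(D)}, {\rm(E)}, {\rm(F1)--(F6)} of Theorem {\rm\ref{222}}.}

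\begin{cor}
A finite metaquasihamiltonian $p$-group $G$ is metabelian. It has a normal subgroup $N$ of order at most $p^3$ such that $G/N$ is an Iwasawa group.
\end{cor}
\demo In Types (A)--(C) we have $c(G)\le3$ and $|G'|\le p^3$, so take $N=G'$. Type (D) is clear. In Type (E) take $N=\Omega_1(P)$; the group $P'N\ge G'$ is abelian. In Type (F) take $N=\Omega_1(U)$; all subgroups of $G/N$ are powerful by Lemma \ref{dict}(2). Here $pL\cap\ker\sigma$ is an ideal with zero multiplication and commutative quotient, so $G$ is metabelian. \qed

Finally we justify the claim on unboundedness made in the introduction. In Type (F1) take $n,d\ge2$ and
$$U=\Z/p^{2n}\Z,\qquad W=(\Z/p^n\Z)^d,\qquad\sigma(u)=q,\qquad\sigma(W)=0,$$
with any $\mu$ such that $\beta(W,W)\ne0$. Then $G$ is powerful and has a subgroup which is not, so $G$ is not quasihamiltonian. In $G/N$ the element $u$ acts on $W$ as multiplication by $1+q$. Hence $c(G)$ and $d(G')$ tend to infinity with $n$ and $d$, whereas metahamiltonian $p$-groups have class at most $3$.

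\end{document}
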